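\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\sep}{\operatorname{sep}}
\newcommand{\hsep}{\operatorname{hsep}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Z}{{\mathbb Z}}

\title{The Size of Homogeneous Separating Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The closed orbits of a reductive group in an $n$-dimensional
representation can be separated by $2n+1$ invariants, but the usual
construction makes these invariants inhomogeneous. We determine how many
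homogeneous invariants can be needed. The worst case over all reductive
groups is $2^{n+O(\log n)}$. For finite abelian groups with $r$ generators
it is exactly $\sum_{i=1}^{r+1}\binom{n}{i}$. On the other hand,
$9b(n+b)$ homogeneous invariants suffice whenever the null cone is defined
in degrees less than $2^b$. This bound has the right order of magnitude
for forms of a fixed degree $k\geq 3$ in $m$ variables. There the least
number of homogeneous separating invariants grows like $m^{k+1}$, while
the dimension grows like $m^k$.
\end{abstract}

\maketitle

\section{Definitions and first examples}

We work over an algebraically closed field $K$ of characteristic $0$.
A graded ring will always be a finitely generated commutative $K$-algebra
$R=\bigoplus_{d\geq 0}R_d$ with $R_0=K$ and Krull dimension $\delta\geq 1$.
We write $X$ for the set of $K$-points of $\operatorname{Spec}R$, and we
regard elements of $R$ as functions on $X$.

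\begin{definition}
A subset $S\subseteq R$ is {\bf separating} if for any two distinct points
$x,y\in X$ there is an $f\in S$ with $f(x)\neq f(y)$. Let $\sep(R)$ be the
least size of a separating set. A {\bf homogeneous separating set} is a
separating set whose elements are homogeneous of positive degree. Let
$\hsep(R)$ be the least size of such a set.
\end{definition}

If a reductive group $G$, not necessarily connected, acts linearly on $V$
and $R=K[V]^G$, then the points of $X$ are the closed orbits. In this case
we recover the separating invariants of Derksen and Kemper \cite{DK}.

\begin{example}\label{exgeneric}
Suppose that $W=R_1\oplus\cdots\oplus R_\beta$ is separating. A dimension
count shows that $2\delta+1$ general elements of $W$ are separating as
well. This gives the basic inequality
$$
\sep(R)\leq 2\delta+1
$$
(see \cite{Du,KK}, and see \cite{DJ} for lower bounds). General elements of
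$W$ mix all degrees. Breaking them into homogeneous parts only gives
$\hsep(R)\leq (2\delta+1)\beta$, and $\beta$ may be very large.
\end{example}

\begin{example}\label{exmonomial}
Let $G\subseteq\GL_n$ be a finite group of diagonal matrices. Neusel and
Sezer \cite{NS} found a separating set of $2^n-1$ monomials. If $G$ has $r$
generators, then by results of Domokos \cite{Do1,Do2} there is a
separating set of $\sum_{i=1}^{r+1}\binom ni$ monomials. Both numbers are
usually far above $2n+1$. One might hope to close the gap by allowing
homogeneous polynomials instead of monomials.
\end{example}

These examples raise the problem that we solve in this paper: what replaces
the bound $2n+1$ if the invariants have to be homogeneous? Homogeneity is
what makes the resulting injection $X\to K^s$ compatible with scaling.
Small homogeneous separating sets are also used in complexity theory (see
\cite{Mu}). We will see that the hope expressed in Example~\ref{exmonomial}
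fails completely in the worst case (Theorem~\ref{theoabelian}), and that no
reductive group is much worse than the abelian ones
(Theorem~\ref{theoreductive}). At the same time, the dependence on $\beta$ in
Example~\ref{exgeneric} can be made polylogarithmic
(Theorem~\ref{theolog}).

\section{Geometry of homogeneous separating sets}

The group $K^\star$ acts on $X$ by the rule
$f(\lambda\cdot x)=\lambda^df(x)$ for $f\in R_d$. It has a single fixed
point $o$, where all elements of positive degree vanish. Let
$\mu_d\subset K^\star$ be the group of $d$-th roots of unity.

\begin{definition}
For $x\neq o$ let $e(x)$ be the order of the stabilizer of $x$ in $K^\star$.
Put
$$
E(R)=\{e(x)\mid x\in X,\ x\neq o\},
$$
and let $X^{[d]}$ be the set of points fixed by $\mu_d$.
\end{definition}

If $f$ is homogeneous and $f(x)\neq0$, then $e(x)$ divides $\deg f$. Given
homogeneous generators of $R$, the number $e(x)$ is the greatest common
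divisor of the degrees of the generators that do not vanish at $x$. In
particular $E(R)$ is finite. The loci $X^{[d]}$ were studied by Derksen
\cite{De}, who showed that their dimensions govern the denominators of
Hilbert series of $R$-modules.

\begin{lemma}\label{lemfixed}
If $S$ is a homogeneous separating set, then $X^{[d]}$ is the common zero
set of those $f\in S$ whose degree is not divisible by $d$.
\end{lemma}

\begin{proof}
Let $\zeta$ generate $\mu_d$. Since $S$ is separating, we have
$\zeta\cdot x=x$ if and only if $(\zeta^{\deg f}-1)f(x)=0$ for every
$f\in S$.
\end{proof}

By the lemma, for each $d\in E(R)$ and each prime $p$ some degree in $S$
is divisible by $d$ but not by $pd$. A quantitative converse holds.

\begin{proposition}\label{propexist}
Let $c_1,\dots,c_s$ be positive integers. Suppose that for every
$d\in E(R)$ and every prime $p$ there are at least $2\delta+2$ indices $i$
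with
\begin{equation}\label{eqexact}
d\mid c_i\quad\mbox{and}\quad pd\nmid c_i.
\end{equation}
Then $\hsep(R)\leq s$.
\end{proposition}

\begin{proof}
We first find an integer $N_0$ with the following property.
\begin{itemize}
\item[($*$)] If $x\neq o$, $y\notin K^\star\cdot x$ and $N\geq N_0$ is a
multiple of $e(x)$, then there is an $f\in R_N$ with $f(x)\neq 0$ and
$f(y)=0$.
\end{itemize}
Choose $M$ such that the Veronese subring $\bigoplus_jR_{jM}$ is generated
by $R_M$. This subring is the invariant ring of $\mu_M$, so $R_M$ separates
the $\mu_M$-orbits in $X$. Let $x,y$ be as in ($*$). Evaluation at $x$ is a
nonzero linear form on $R_M$, and therefore $e(x)$ divides $M$. If this
form were a multiple of evaluation at $y$, then we could write the factor
as $\lambda^M$ with $\lambda\in K^\star$, and $x$ and $\lambda\cdot y$ would
lie in the same $\mu_M$-orbit. So there is a $g\in R_M$ with $g(x)\neq0$ and
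$g(y)=0$. Every large multiple of $e(x)$ is the degree of a monomial in the
generators that do not vanish at $x$. The threshold is independent of $x$,
because there are finitely many sets of generators. Multiplying $g$ by
such a monomial proves ($*$).

Now choose distinct primes $q_1,\dots,q_s\geq N_0$ and put $d_i=q_ic_i$. If
(\ref{eqexact}) holds and $q_i\neq p$, then $d_i/d$ is an integer prime to
$p$. For given $d\in E(R)$ and $p$ this happens for at least $2\delta+1$
indices.

Let $x\neq y$. We claim that the linear form $f\mapsto f(x)-f(y)$ is nonzero
on $R_{d_i}$ for at least $2\delta+1$ indices $i$. By symmetry we may assume
that $x\neq o$. Put $d=e(x)$. If $y\notin K^\star\cdot x$, then by ($*$)
every $i$ with $d\mid d_i$ will do. Otherwise $y=\lambda\cdot x$ with
$\lambda^d\neq1$. Let $p$ be a prime dividing the order of $\lambda^d$, or any
prime if this order is infinite. If $d_i/d$ is an integer prime to $p$,
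then $\lambda^{d_i}\neq1$. Applying ($*$) to the pair $(x,o)$ gives an
$f\in R_{d_i}$ with $f(x)\neq0$, and then
$f(y)=\lambda^{d_i}f(x)\neq f(x)$. This proves the claim.

Put $W=R_{d_1}\times\cdots\times R_{d_s}$ and consider
$$
\{(x,y,f_1,\dots,f_s)\in X\times X\times W\mid x\neq y,\
f_i(x)=f_i(y)\mbox{ for all $i$}\}.
$$
By the claim, this set has dimension at most $2\delta+\dim W-(2\delta+1)$.
Its projection to $W$ is therefore not surjective. Any point outside the
image is a homogeneous separating set.
\end{proof}

\begin{corollary}\label{corkappa}
Let $\kappa(R)$ be the least size of a set $C$ of positive integers such
that every element of $E(R)$ is the greatest common divisor of a subset of
$C$. Then
$$
\kappa(R)\leq\hsep(R)\leq(2\delta+2)\kappa(R).
$$
\end{corollary}

\begin{proof}
A number $d$ is the greatest common divisor of a subset of $C$ if and only
if for each prime $p$ some element of $C$ is divisible by $d$ but not by
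$pd$. So the first inequality follows from Lemma~\ref{lemfixed}. For the
second, list every element of $C$ exactly $2\delta+2$ times and apply
Proposition~\ref{propexist}.
\end{proof}

We can do better by choosing the $c_i$ at random. Random constructions of
this kind are familiar from the theory of cover-free families, and Lewis and
Souza \cite{LS} used similar ideas to bound the order dimension of
divisibility.

\begin{theorem}\label{theolog}
Let $b$ be a positive integer such that all elements of $E(R)$ are less than
$2^b$. Then
$$
\hsep(R)\leq 9b(\delta+b).
$$
The hypothesis holds if $o$ is the only common zero of the homogeneous
elements of positive degree less than $2^b$.
\end{theorem}

\begin{proof}
The last statement is true because $e(x)$ divides the degree of any
homogeneous element that does not vanish at $x$.

For the primes $p\leq 2^b$ take independent random integers $\xi_p\geq0$ such
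that $\xi_p\geq j$ has probability $(1-1/b)^j$ for all $j\geq1$. Put
$c=\prod_pp^{\xi_p}$. Let $d\in E(R)$ have $\omega$ prime factors, counted
with multiplicity, so that $\omega\leq b-1$. For a prime $p\leq2^b$, the
probability that $d\mid c$ and $pd\nmid c$ is
$$
\frac1b\Big(1-\frac1b\Big)^{\omega}\geq\frac1{3b}
$$
(with $0^0=1$ if $b=1$).

Take $s=9b(\delta+b)$ independent copies $c_1,\dots,c_s$ of $c$, and let $Z$
be the number of indices that satisfy (\ref{eqexact}). The expectation of
$2^{-Z}$ is at most
$$
\Big(1-\frac1{6b}\Big)^s\leq\exp\big(-\tfrac32(\delta+b)\big)<4^{-\delta-b}.
$$
By Markov's inequality, the event $Z\leq2\delta+1$ has probability less than
$2^{1-2b}$. There are fewer than $2^b$ choices for $d$ and at most $2^{b-1}$
choices for $p$. Hence for some $c_1,\dots,c_s$ the hypothesis of
Proposition~\ref{propexist} holds for all $d\in E(R)$ and all primes
$p\leq2^b$. A larger prime divides none of the $c_i$, so for such a prime
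the hypothesis follows from the case $p=2$.
\end{proof}

Theorem~\ref{theoforms} will show that the term $b\delta$ in this bound is
necessary. The term $b^2$ is necessary up to a logarithmic factor.

\begin{example}
Let $R$ be the coordinate ring of the union of the coordinate axes in
$K^{2^b-1}$, where the $d$-th coordinate has degree $d$. Then $\delta=1$ and
$E(R)=\{1,\dots,2^b-1\}$. Let $b$ be large, and choose $t$ such that any $t$
of the first $t^2$ primes have product less than $2^b$. By Chebyshev's
estimates we can take $t\geq cb/\log b$ for a constant $c>0$.

Let $S$ be a homogeneous separating set. For each of these primes $p$ put
$B_p=\{f\in S\mid p\nmid\deg f\}$. If $d$ is a product of at most $t$ of the
other primes, then some degree in $S$ is divisible by $d$ but not by $p$. So
no $B_p$ is covered by $t$ or fewer of the other sets.

We recall a standard argument (see \cite{DR}). If $N$ subsets of an
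$s$-element set have this property and $N>s$, then $s\geq t(t+1)/2$. Indeed,
one of the subsets, say $B$, has no element that belongs to it alone, and
therefore $\#B>t$. Discard $B$, delete its elements from the other subsets,
and use induction on $t$. In our case $N=t^2$, so we get
$\hsep(R)\geq t^2/2$. In particular $\hsep(R)$ cannot be bounded in terms of
the Krull dimension.
\end{example}

\section{Homogeneous separating sets in invariant theory}

Let $G$ be a reductive group with an $n$-dimensional representation $V$, and
suppose that $R=K[V]^G$ is not equal to $K$. Then $\delta\leq n$. The
quotient map $\pi:V\to X$ commutes with the actions of $K^\star$, and each of
its fibers contains exactly one closed orbit.

\begin{definition}
For a subgroup $H\subseteq G$ and a vector $v$ with $\pi(v)\neq o$, let
$e_H(v)$ be the order of the group
$\{\lambda\in K^\star\mid\lambda v\in H\cdot v\}$.
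\end{definition}

This group fixes $\pi(v)$, so $e_H(v)$ divides $e(\pi(v))$. Also $e_H(v)$
divides the degree of every homogeneous $H$-invariant that does not vanish
at $v$. Apart from the use of the normalizer for disconnected groups, the
next lemma is contained in \cite[Proposition 3.3 and the proof of Theorem
3.4]{De}.

\begin{lemma}\label{lemtorus}
Let $T$ be a maximal torus of $G$ with normalizer $N$, and let $x\neq o$.
\begin{itemize}
\item[(a)] If $v\in\pi^{-1}(x)$ has a closed orbit, then $e(x)=e_G(v)$.
\item[(b)] There is a $v\in\pi^{-1}(x)$ with $e(x)=e_N(v)$. If $G$ is
connected, then there is one with $e(x)=e_T(v)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\zeta$ generate the stabilizer of $x$, and let $v$ be as in (a). The
orbits of $v$ and $\zeta v$ are closed and lie in the same fiber. Hence
$g\cdot v=\zeta v$ for some $g\in G$, which proves (a). The semisimple part
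$g_s$ of $g$ also satisfies $g_s\cdot v=\zeta v$. A semisimple element
normalizes some maximal torus \cite[Theorem 7.5]{St}, and it lies in a
maximal torus if $G$ is connected. After conjugating $g_s$ and moving $v$
accordingly, we may assume that $g_s$ lies in $N$, respectively $T$.
\end{proof}

\begin{corollary}\label{corgroups}
We have $\hsep(K[V]^G)\leq9b(n+b)$ in each of the following cases.
\begin{itemize}
\item[(a)] $G$ is finite and its elements have order less than $2^b$.
\item[(b)] $G$ is connected of rank $r$, the weights of $V$ have Euclidean
length at most $w\geq1$ for some identification of the character group of
$T$ with $\Z^r$, and $(r+1)w^r<2^b$.
\end{itemize}
\end{corollary}

\begin{proof}
We verify the hypothesis of Theorem~\ref{theolog}. In case (a), $e(x)$ is the
order of an eigenvalue of an element of $G$. In case (b), write
$e(x)=e_T(v)$ as in Lemma~\ref{lemtorus}. Since $\pi(v)\neq o$, some
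nonconstant $T$-invariant monomial does not vanish at $v$. So $0$ lies in the
convex hull of the weights that occur in $v$. A minimal set of weights with
this property has $j+1$ elements and spans a space of dimension $j\leq r$. It
satisfies a linear relation whose coefficients are absolute values of
$j\times j$ minors, and these are at most $w^r$ by Hadamard's inequality. We
obtain a nonconstant $T$-invariant monomial of degree at most $(r+1)w^r$ that
does not vanish at $v$.
\end{proof}

Next we give a bound that depends on nothing but $n$.

\begin{theorem}\label{theoreductive}
There is an absolute constant $c$ such that
$$
\hsep(K[V]^G)\leq c\,2^nn^3\log(2n)
$$
for every reductive group $G$ and every representation $V$ of dimension $n$.
\end{theorem}

\begin{proof}
We may assume that $G\subseteq\GL(V)$. Let $Z$ be the centralizer of $T$ in
$G$. Its identity component is $T$. The weights of $V$ generate the character
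group of $T$, so $N/Z$ permutes them faithfully and $[N:Z]\leq n!$.

In characteristic $0$, a linear algebraic group has a finite subgroup that
meets all its components \cite[Lemme 5.11]{BS}. Let $F$ be such a subgroup of
$Z$. By Jordan's theorem with Schur's bound \cite[\S36]{CR}, $F$ has an
abelian normal subgroup $A$ of index at most $(\sqrt{8n}+1)^{2n^2}$. The
group $B=TA$ is diagonalizable and normal in $Z=TF$. The index $a=[N:B]$
satisfies
$$
a\leq n!\,(\sqrt{8n}+1)^{2n^2}.
$$

Suppose that $H'$ is a normal subgroup of finite index in a subgroup $H$ of
$G$, and let $H'_\ell\subseteq H_\ell$ be the stabilizers of the line
$\ell=Kv$. The group $H_\ell/H'_\ell$ embeds in $H/H'$, and it has a quotient
of order $e_H(v)/e_{H'}(v)$. So this ratio divides $[H:H']$. We apply this to
$B\subseteq Z$ and to $Z\subseteq N$. By Lemma~\ref{lemtorus}(b), every
element of $E(R)$ has the form $e_B(v)a'$, where $a'$ divides $a$.

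In a basis that diagonalizes $B$, the number $e_B(v)$ depends only on which
coordinates of $v$ are nonzero. So it takes fewer than $2^n$ values. Every
divisor of $a$ is the greatest common divisor of a subset of
$$
\{a\}\cup\{a/q\mid q>1\mbox{ is a prime power dividing }a\},
$$
and this set has at most $1+\log_2a$ elements. Multiplying it by each value
of $e_B$ gives $\kappa(R)\leq2^n(1+\log_2a)$. Since
$\log a=O(n^2\log(2n))$, the theorem follows from Corollary~\ref{corkappa}.
\end{proof}

\section{Homogeneous separating sets for finite abelian groups}

In this section $G$ is a finite group of diagonal matrices acting on
$V=K^n$, with coordinates $x_1,\dots,x_n$. The {\it support\/} of a vector is
the set of indices of its nonzero coordinates.

\begin{theorem}\label{theoabelian}
Let $1\leq r\leq n$. The maximum of $\hsep(K[V]^G)$ over all finite abelian
groups $G\subseteq\GL_n$ that can be generated by $r$ elements is
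$$
\sum_{i=1}^{r+1}\binom ni.
$$
\end{theorem}

\begin{proof}
The upper bound is the one quoted in Example~\ref{exmonomial}, and we include
the short argument. For $J\subseteq\{1,\dots,n\}$ let $L_J\subseteq\Z^J$ be the
lattice of exponents of the invariant Laurent monomials in the $x_j$ with
$j\in J$. For nonempty $J$ choose $a_J\in L_J$ whose last coordinate is
positive and as small as possible. By adding multiples of $\#G$ we make the
other coordinates nonnegative. The vectors $a_I$, for the nonempty initial
segments $I$ of $J$, form a basis of $L_J$.

The lattice $L_J$ is generated by the $L_I$ with $I\subseteq J$ and
$\#I\leq r+1$. It suffices to check this after localizing at a prime $p$.
The group $\Z^J/L_J$ embeds in the character group of $G$, so it has $r$
generators. By Nakayama's lemma its localization is generated by the unit
vectors indexed by some $I\subseteq J$ with $\#I\leq r$. For $j\in J\setminus
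I$, the localization of $L_{I\cup\{j\}}$ then contains a vector with $j$-th
coordinate $1$. These vectors and $L_I$ generate the localization of $L_J$.

Suppose that the monomials $x^{a_I}$ with $1\leq\#I\leq r+1$ take the same
values at $u$ and $v$. The case $\#I=1$ shows that $u$ and $v$ have the same
support $J$. By the previous paragraph, $(u_j/v_j)_{j\in J}$ is annihilated by
all characters in $L_J$. So it lies in the image of $G$ in $(K^\star)^J$, and
$u\in G\cdot v$. This proves the upper bound.

We now construct a group that attains it. Choose a prime $p_I$ for every
$I\subseteq\{1,\dots,n\}$ with $1\leq\#I\leq r$, and a prime $q_I$ for every
$I$ with $\#I=r$. We take all these primes distinct and larger than $n+1$.
\begin{itemize}
\item Let $\zeta$ have order $p_I$. For $j\in I$ let $g_j$ be the diagonal
matrix with entry $\zeta^{1-\#I}$ in place $j$ and $\zeta$ in all other
places. Let $P_I$ be the group generated by these $g_j$.
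\item Let $\eta$ have order $q_I$. For $j\in I$ let $h_j$ be the diagonal
matrix with entry $\eta^2$ in place $j$ and $\eta$ in all other places. Let
$Q_I$ be the group generated by these $h_j$.
\end{itemize}
Let $G$ be the product of all $P_I$ and $Q_I$. These are the Sylow subgroups
of $G$, so $G$ is generated by $r$ elements.

Let $v\neq0$ have support $J$. We claim that
\begin{equation}\label{eqsupport}
p_I\nmid e(\pi(v))\iff I\subseteq J,\qquad
q_I\nmid e(\pi(v))\iff I\subsetneq J.
\end{equation}
By Lemma~\ref{lemtorus}(a), a prime divides $e(\pi(v))$ if and only if an
element of the corresponding Sylow subgroup multiplies $v$ by a scalar other
than $1$. If there is a $j\in I\setminus J$, then $g_j$ is such an element,
and so is $h_j$ when $\#I=r$. If $I\subseteq J$, then no element of $P_I$ is
of this kind, because $\prod_{i\in I}x_i$ is a $P_I$-invariant of degree prime
to $p_I$ that does not vanish at $v$. If $I=J$ and $\#I=r$, then
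$\prod_{j\in I}h_j$ multiplies $v$ by $\eta^{r+1}\neq1$. Finally,
$\prod_{j\in I}h_j^{c_j}$ has entry $\eta^{c+c_j}$ at $j\in I$ and entry
$\eta^c$ outside $I$, where $c=\sum_jc_j$. If $I\subsetneq J$, then $v$ is an
eigenvector of this matrix only when $q_I$ divides every $c_j$. This proves
(\ref{eqsupport}).

Let $S$ be a homogeneous separating set. Suppose that $1\leq\#J\leq r$ and
let $v$ have support $J$. By (\ref{eqsupport}) and Lemma~\ref{lemfixed} there
is an $f_J\in S$ with $f_J(v)\neq0$ and $p_J\nmid\deg f_J$. The degree of
$f_J$ is a multiple of $e(\pi(v))$. It is therefore divisible by every $p_I$
with $I\not\subseteq J$ and by every $q_I$. Thus $J$ is the largest set $I$ with
$p_I\nmid\deg f_J$, and the elements $f_J$ are distinct. There are
$\sum_{i=1}^r\binom ni$ of them.

Now suppose that $\#I=r$. Let $Y_I\subseteq V$ be the affine subspace given by
$x_i=1$ for $i\in I$ and $x_i=0$ for all other $i<\max I$. Its dimension is
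$n-\max I$. Let $S_I$ be the set of all $f\in S$ that have degree prime to
$q_I$ and are not identically zero on $Y_I$. By (\ref{eqsupport}) and
Lemma~\ref{lemfixed}, the zero set of $S_I$ in $Y_I$ is a single point, namely
the one with support $I$. Krull's height theorem gives
$\#S_I\geq n-\max I$.

No $f_J$ lies in $S_I$. Suppose that $f\in S_I\cap S_{I'}$ with
$\max I'\leq\max I$, and choose $v\in Y_I$ with $f(v)\neq0$. Then
$q_{I'}\nmid e(\pi(v))$, so $I'$ is contained in the support of $v$. Since
$\max I'\leq\max I$, this forces $I'\subseteq I$ and hence $I'=I$. So the sets
$S_I$ are disjoint. Together they have at least
$$
\sum_{\#I=r}(n-\max I)=\binom n{r+1}
$$
elements, which completes the proof.
\end{proof}

\begin{example}
For cyclic groups the maximum is $\binom{n+1}2$. Already in $\GL_4$ there is a
cyclic group whose orbits are separated by $9$ invariants, but not by $9$
homogeneous invariants of any degrees. For $r=n$ the maximum is $2^n-1$. By
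Corollary~\ref{corgroups}(a), a group attaining this value must contain
elements whose order is doubly exponential in $n$.
\end{example}

Theorems~\ref{theoreductive} and~\ref{theoabelian} together answer the
question of Section~1.

\begin{corollary}
The maximum of $\hsep(K[V]^G)$ over all $n$-dimensional representations of
reductive groups lies between $2^n-1$ and $c\,2^nn^3\log(2n)$.
\end{corollary}

\section{Homogeneous separating sets for forms}

The groups of the previous section were built for the purpose. We now show
that $\hsep(R)/\dim R$ is unbounded in a classical situation as well. Fix
$k\geq3$. Let $V$ be the space of forms of degree $k$ in $m\geq2$ variables,
and let $R=K[V]^{\SL_m}$. We have $\delta\leq\binom{m+k-1}k$, so
$\sep(R)=O(m^k)$.

A form $F$ is {\it smooth\/} if its differential $dF_w$ is nonzero for all
$w\neq0$. A smooth form has a closed $\SL_m$-orbit and a finite stabilizer
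$\Aut(F)\subset\GL_m$ (see \cite[Proposition 4.2]{MFK}). Let $a(F)$ be the
order of the group $\det\Aut(F)$. B\"urgisser and Ikenmeyer \cite{BI} call this
number the stabilizer period. For $t\in K^\star$, the form $t^kF$ lies in the
$\SL_m$-orbit of $F$ if and only if $t^m\in\det\Aut(F)$. Counting these $t$
and using Lemma~\ref{lemtorus}(a), we get
\begin{equation}\label{eqperiod}
k\,e(\pi(F))=m\,a(F).
\end{equation}

Fix a prime $p$ dividing $k-1$, and write $\ord_p$ for the $p$-adic valuation.
Put $\alpha=\ord_p(k-1)$ and $\nu(F)=\ord_pa(F)$. The next lemma rests on a
well known property of automorphisms of smooth hypersurfaces (see for
instance \cite{GL}).

\begin{lemma}\label{lemeigen}
Let $r\geq1$. If $F$ is smooth and $\nu(F)>\alpha(r-1)$, then some element of
$\Aut(F)$ has at least $r+1$ distinct eigenvalues.
\end{lemma}

\begin{proof}
Choose $g\in\Aut(F)$ of $p$-power order such that $\det g$ has order
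$p^{\nu(F)}$. Then $g$ has an eigenvalue $\lambda_0$ of order at least
$p^{\nu(F)}$. If $gw=\lambda w$ with $w\neq0$, then the chain rule gives
$dF_w\circ g=\lambda^{1-k}dF_w$. So $\lambda^{1-k}$ is an eigenvalue of $g$
whenever $\lambda$ is one. Hence the numbers $\lambda_j=\lambda_0^{(1-k)^j}$ are
eigenvalues. Our hypothesis implies that $\lambda_j\neq1$ for $j\leq r-1$. The
orders of $\lambda_0,\dots,\lambda_r$ are therefore strictly decreasing.
\end{proof}

\begin{example}\label{exchain}
For $r\geq2$ put
$$
C_r=x_1^k+x_1x_2^{k-1}+x_2x_3^{k-1}+\cdots+x_{r-1}x_r^{k-1}.
$$
At a critical point, the equations $x_i\,\partial C_r/\partial x_i=0$ for
$i=r,r-1,\dots,1$ show that all $r$ monomials vanish. So $x_1=0$. The
equations $\partial C_r/\partial x_i=0$ for $i=1,\dots,r-1$ then give
$x_2=\cdots=x_r=0$. Hence $C_r$ is smooth.

If $\zeta$ has order $(k-1)^{r-1}$, then the substitution
$x_i\mapsto\zeta^{(1-k)^{r-i}}x_i$ fixes $C_r$. Its determinant is $\zeta^j$ with
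$j\equiv1\bmod(k-1)$, so $(k-1)^{r-1}$ divides $a(C_r)$. A matrix of size $r$
has at most $r$ eigenvalues, so Lemma~\ref{lemeigen} shows that
$$
\nu(C_r)=\alpha(r-1).
$$
\end{example}

\begin{lemma}\label{lemsum}
Let $F_1,F_2$ be smooth forms of degree $k$ in disjoint sets of variables,
with $\nu(F_1)\geq1$. Then $F=F_1+F_2$ is smooth and
$\nu(F)=\max\{\nu(F_1),\nu(F_2)\}$.
\end{lemma}

\begin{proof}
It is clear that $F$ is smooth and that $a(F_1)$ and $a(F_2)$ divide $a(F)$.
Call a decomposition $\bigoplus_jW_j$ of the underlying space into nonzero
subspaces a {\it splitting\/} if $F(\sum_jw_j)=\sum_jF(w_j)$ for $w_j\in W_j$.
By a theorem of Harrison \cite{Ha}, one splitting refines all the others. We
recall why. Let $\Theta$ be the symmetric $k$-linear form of $F$. A
decomposition is a splitting if and only if $\Theta$ vanishes whenever two of
its arguments lie in different summands. In that case the projection to a
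summand can be moved from any argument of $\Theta$ to any other. If $u,u'$ are
such projections for two splittings, then
$$
\Theta(uu'w_1,w_2,w_3,\dots)=\Theta(w_1,uw_2,u'w_3,\dots)
=\Theta(u'uw_1,w_2,w_3,\dots).
$$
Smoothness makes $\Theta$ nondegenerate, so $uu'=u'u$. Hence any two
splittings have a common refinement.

An element $g\in\Aut(F)$ permutes the summands of the finest splitting. A
cycle of length $c$ through $W_j$ contributes a factor $\pm\det(g^c|_{W_j})$ to
$\det g$. Extended by the identity, $g^c|_{W_j}$ is an automorphism of $F_1$ or
of $F_2$. So $a(F)$ divides the least common multiple of $2$, $a(F_1)$ and
$a(F_2)$. The lemma follows because $\nu(F_1)\geq1$.
\end{proof}

\begin{proposition}\label{proplevel}
Let $S\subset R$ be a homogeneous separating set. Let $2\leq r\leq(m-1)/2$ and
put $l=m-r$. The number of $f\in S$ with
$\ord_p(\deg f)=\ord_p(m)+\alpha(r-1)$ is at least
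$$
\frac rk\binom{l+k-2}{k-1}-l^2.
$$
\end{proposition}

\begin{proof}
Let $U$ be the irreducible variety of smooth forms of degree $k$ in
$x_{r+1},\dots,x_m$, and define $\phi:U\to X$ by $\phi(F)=\pi(C_r+F)$. Put
$d=p^{\ord_p(m)+\alpha(r-1)}$. The prime $p$ does not divide $k$. By
(\ref{eqperiod}), Example~\ref{exchain} and Lemma~\ref{lemsum} we have
$\phi(U)\subseteq X^{[d]}$ and
$$
Y:=\phi^{-1}(X^{[pd]})=\{F\in U\mid\nu(F)>\alpha(r-1)\}.
$$
Since $l>r$, the set $Y$ contains a copy of $C_l$ and is not empty.

By Lemma~\ref{lemfixed}, $Y$ is the zero set of the functions $f\circ\phi$ with
$f\in S$ and $pd\nmid\deg f$. Those with $d\nmid\deg f$ vanish on all of $U$.
The remaining ones are exactly the elements that we are counting. By Krull's
height theorem their number is at least $\dim U-\dim Y$.

By Lemma~\ref{lemeigen}, every $F\in Y$ is $\GL_l$-equivalent to a form fixed
by a diagonal matrix $g$ with at least $r+1$ distinct entries. The forms fixed
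by $g$ make up a subspace spanned by monomials, and there are only finitely
many such subspaces. Choose $r+1$ variables on which $g$ has distinct
eigenvalues. If we multiply a monomial of degree $k-1$ by each of these
variables, then at least $r$ of the products are not fixed by $g$. A monomial
of degree $k$ arises in this way at most $k$ times. So the fixed space of $g$
has codimension at least $\frac rk\binom{l+k-2}{k-1}$. Applying $\GL_l$
increases its dimension by at most $l^2$, and the proposition follows.
\end{proof}

\begin{theorem}\label{theoforms}
For every $k\geq3$ there are positive constants $c_k,c_k'$ such that
$$
c_k\,m^{k+1}\leq\hsep(K[V]^{\SL_m})\leq c_k'\,m^{k+1}
$$
for all $m\geq2$.
\end{theorem}

\begin{proof}
For the lower bound we may assume that $m$ is large. Apply
Proposition~\ref{proplevel} to all $r$ with $m/4\leq r\leq(m-1)/2$. Different
values of $r$ count different elements of $S$, and $m/2\leq l\leq m$. This
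gives
$$
\#S\geq\Big(\frac m4-2\Big)
\Big(\frac m{4k}\cdot\frac{(m/2)^{k-1}}{(k-1)!}-m^2\Big),
$$
which has order $m^{k+1}$ because $k\geq3$.

For the upper bound, let $T$ be the diagonal torus of $\SL_m$ and let
$x\neq o$. By Lemma~\ref{lemtorus}(b) we have $e(x)=e_T(F)$ for some
$F=\sum_\gamma u_\gamma x^\gamma$ with $\pi(F)=x$. Some nonconstant $T$-invariant
monomial in the coefficients does not vanish at $F$. So $(1,\dots,1)$ lies in
the cone spanned by the exponents $\gamma$ with $u_\gamma\neq0$. By
Carath\'eodory's theorem we can write
$(1,\dots,1)=\sum_\gamma t_\gamma\gamma$ with $t_\gamma>0$, where the sum is
over linearly independent exponents of $F$. Let $\Delta$ be the absolute value
of a nonzero maximal minor of the matrix of these exponents. We have
$\Delta\leq k^m$ by Hadamard's inequality, and the numbers $\Delta t_\gamma$ are
integers by Cramer's rule. The monomial $\prod_\gamma u_\gamma^{\Delta t_\gamma}$
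is $T$-invariant, has degree $\Delta m/k$ and does not vanish at $F$. Therefore
$e(x)\leq mk^{m-1}$. Theorem~\ref{theolog} now applies with $b=O(m)$ and
$\delta=O(m^k)$.
\end{proof}

\begin{remark}
By (\ref{eqperiod}) and Example~\ref{exchain}, a homogeneous invariant that
separates $C_m$ from $0$ has degree at least $m(k-1)^{m-1}/k$. For forms, the
bound of Example~\ref{exgeneric} is thus exponential in $m$, whereas
homogeneity really costs only a factor of order $m$. Our upper bounds are
existence statements, however. They rely on general invariants of very large
degree, and they do not provide separating sets that are easy to evaluate.
\end{remark}

\end{document}
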